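\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\begin{document}

\title[Persistent tangles and singular discs]{Recognizing persistent tangles and computing the clasp and ribbon numbers of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tangle is persistent if no unknot contains it. We give an algorithm that recognizes persistent tangles, with any number of strings and in any compact oriented $3$-manifold. More generally, it decides whether a given tangle embeds in a given alternating knot. The same method computes the clasp number of every alternating knot and the ribbon number of every alternating ribbon knot. The main tool is a normal surface estimate for the boundary length of an essential surface, up to homeomorphism.
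\end{abstract}

\maketitle

\section{Introduction}

Let $\tau$ be a tangle in a ball and $K$ a knot. D. Krebes asked when $\tau$ \emph{embeds} in $K$, that is, when $K$ can be obtained by adding arcs outside the ball \cite{Kr}. A tangle that does not embed in the unknot is called \emph{persistent}. There are obstructions from determinants, branched covers and colorings \cite{Kr,Ru,KL}. J. Nogueira and A. Salgueiro settled persistence for prime $2$-string tangles with at most seven crossings \cite{NS}, and S. Taylor recently proved that Krebes's example in a solid torus is persistent \cite{Ta}. We know of no earlier general decision procedure, even when $K$ is the unknot. The difficulty is that nothing bounds the added arcs in advance.

The same difficulty affects the \emph{clasp number} and the \emph{ribbon number} of $K$, the least numbers of double arcs in a clasp disc and in a ribbon disc bounded by $K$. A disc with few double arcs may lie in $S^3$ in a very complicated way. Exact values have been found by matching examples against algebraic lower bounds. S. Friedl, F. Misev and A. Zupan did this for ribbon knots with at most $11$ crossings, and the three knots they left undecided are all alternating \cite{FMZ}.

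These problems are cases of one question. Given a knot $J$ in a compact $3$-manifold $V$, does some embedding of $V$ in $S^3$ take $J$ to $K$? The closest earlier result is due to J. Matou\v{s}ek, E. Sedgwick, M. Tancer and U. Wagner, who showed that one can decide whether $V$ embeds at all \cite{MSTW}; see \cite{dMT} for a faster algorithm when the boundary consists of tori. Their idea is to change the embedding until a short boundary curve bounds a disc outside $V$, attach a $2$-handle, and repeat. This finds some embedding, but it does not control the knot type of the image of $J$.

We control the knot type by enlarging $V$ until it contains the checkerboard surfaces of $K$. After that, \emph{every} embedding takes $J$ to $K$. A normal surface estimate leaves only finitely many choices for each enlargement. The result is an algorithm for the question above whenever $K$ is alternating, the unknot included (Theorem~\ref{thm:main}).

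It follows that persistence of tangles is decidable, as is Krebes's question for alternating knots (Theorem~\ref{thm:tangle}). It also follows that clasp and ribbon numbers of alternating knots are computable (Theorem~\ref{thm:discs}). We do not settle these questions for non-alternating knots, and we do not decide whether a knot is ribbon. Our bounds are computable but very large.

Section~\ref{sec:marked} sets up marked manifolds and the surfaces we use. Section~\ref{sec:short} proves the length estimate, which is the main technical step. In Section~\ref{sec:position} we put the surfaces in a position where the estimate applies, and in Section~\ref{sec:enlarge} we deduce that a short enlargement exists. Section~\ref{sec:alg} gives the algorithm and its applications.

\section{Marked manifolds and checkerboard systems}\label{sec:marked}

\begin{conv}
We work in the PL category. All $3$-manifolds are oriented, and embeddings and homeomorphisms between them preserve orientation. Triangulations need not be simplicial. A quantity is \emph{bounded} if an upper bound for it can be computed from the data under discussion.
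\end{conv}

\subsection{Known algorithms}
There are algorithms for the following tasks.
\begin{itemize}
\item[(A1)] Decide whether a triangulated compact $3$-manifold embeds in $S^3$ (\cite{MSTW}, and \cite{Th} in the closed case).
\item[(A2)] Decide whether two knots in $S^3$ are isotopic \cite{Ma}.
\item[(A3)] Find a sphere that bounds no ball, or in an irreducible manifold a compressing disc for a given boundary component, or report that none exists \cite{JT,Ma}.
\item[(A4)] Given an irreducible, $\partial$-irreducible manifold with nonempty boundary, other than a ball, construct a triangulation containing no normal spheres \cite[\S5]{JR}.
\item[(A5)] Decide whether a loop in a Haken manifold is null-homotopic \cite{Wa}.
\end{itemize}
A PL homeomorphism or embedding that is known to exist can be found by searching through subdivisions.

\subsection{Marked manifolds}

\begin{defn}
A \emph{marked manifold} is a compact connected $3$-manifold $X$ with a torus component $T\subset\partial X$ and an isotopy class of essential simple closed curves $\mu\subset T$. We write $\Sigma=\partial X-T$, and $\widehat X$ for the Dehn filling along $\mu$. We say $X$ \emph{realizes} a knot $K$ if some embedding $\widehat X\to S^3$ takes the core of the filling to $K$. We write $X\preceq X'$ if $X$ realizes every knot that $X'$ does.
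\end{defn}

Thus $X$ realizes $K$ exactly when $X$ embeds in the exterior $M$ of $K$ with $T=\partial M$ and $\mu$ a meridian. The notation $X\subset M$ always means such an embedding, and $Y$ then denotes the closure of $M-X$. Closed surfaces in $S^3$ separate, so each component of $Y$ has connected boundary.

Let $\sigma(X)$ be the sum of $2g-1$ over the components of $\Sigma$ of genus $g\geq1$. Compressing $\Sigma$ along an essential curve, to either side, decreases $\sigma$.

\begin{defn}
A marked manifold $X$ is \emph{reduced} if $\widehat X$ embeds in $S^3$, $X$ is irreducible, and $\Sigma$ is incompressible in $X$.
\end{defn}

A reduced $X$ with $\Sigma\neq\emptyset$ is $\partial$-irreducible, since otherwise it would be a solid torus.

\subsection{Checkerboard systems}
Fix an alternating knot $K$ with exterior $M$. We choose two-sided, properly embedded surfaces $S_0,S_1,S_2$ in $M$, called a \emph{checkerboard system}. If $K$ is trivial, $S_0$ is a spanning disc and $S_1=S_2=\emptyset$.

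Otherwise, a reduced alternating diagram of $K$ is a connected sum of reduced prime alternating diagrams of nontrivial knots. Let $S_0$ be the corresponding, possibly empty, family of decomposing annuli. It cuts $M$ into the exteriors $M_j$ of the summands, and appears in each $\partial M_j$ as disjoint meridional annuli. Let $S_1$ and $S_2$ be the frontiers of thin regular neighborhoods of the two checkerboard surfaces. They meet $S_0$ in disjoint spanning arcs and restrict to the corresponding surfaces in each $M_j$. We use two standard properties \cite{Me,MT}.
\begin{itemize}
\item[(C1)] For $i=1,2$, the surface $S_i\cap M_j$ is incompressible and has no boundary-parallel component. Its boundary is transverse to the meridians of $\partial M_j$.
\item[(C2)] The intersection $S_1\cap S_2$ consists of arcs, called \emph{edges}. They cut $S_1\cap M_j$ and $S_2\cap M_j$ into discs, called \emph{faces}. The faces cut $M_j$ into balls, and on the boundary of each ball two faces share at most one edge.
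\end{itemize}
The balls in (C2) are a box around each crossing arc, a prism over each region, and two polyhedra whose boundary pattern is the diagram. The last assertion of (C2) is immediate for boxes and prisms. For the polyhedra it is primeness of the diagram.

Put $R_i=S_0\cup\dots\cup S_{i-1}$, with $R_0=\emptyset$. The \emph{pieces} of $S_i$ are the components of $S_i$ cut along $R_i$. Each piece has nonempty boundary and is incompressible in $M$ cut along $R_i$, which is irreducible. Cutting $M$ along $R_3$ gives a union of balls.

\begin{defn}
An embedding $X\subset M$ \emph{has level $i$} if $\Sigma\cap R_i=\emptyset$, so that $R_i\subset X$.
\end{defn}

\begin{lem}\label{lem:rigid}
If $X$ has an embedding in $M$ of level $3$, then $K$ is the only knot that $X$ realizes.
\end{lem}

\begin{proof}
The manifold $\widehat X$ contains a regular neighborhood $N$ of $N(K)\cup R_3$, and $N$ is $S^3$ with some open balls removed. By Alexander's theorem, every embedding of $N$ in $S^3$ extends to a homeomorphism of $S^3$.
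\end{proof}

\begin{lem}\label{lem:reduce}
Given a marked manifold $X$ such that $\widehat X$ embeds in $S^3$, one can construct a reduced $X^\circ$ with $X\preceq X^\circ$ and $\sigma(X^\circ)\leq\sigma(X)$. If $X$ has an embedding in $M$ of level $i$, then so does $X^\circ$.
\end{lem}

\begin{proof}
Suppose $X$ contains a sphere that bounds no ball. It separates, and we form $X'$ by replacing the side away from $T$ with a ball. The discarded side embeds in a ball, with the sphere going to the boundary, because $X$ embeds in $S^3$. Hence $X\preceq X'$. If $X\subset M$, the sphere bounds a ball in $M$, so $X\subset X'\subset M$. By Kneser's theorem, finitely many such steps make $X$ irreducible.

Now suppose $X$ is irreducible and $D$ compresses $\Sigma$. Cut along $D$ and let $X'$ be the component containing $T$. It is irreducible and has smaller $\sigma$. If $D$ separates, then $X$ is a boundary sum of $X'$ and a submanifold of $S^3$. The latter can be placed in a small ball attached to $X'$. If $D$ does not separate, then $X$ is $X'$ with a $1$-handle. Both feet lie on one component of $\partial X'$, since $X$ embeds in $S^3$. The handle can therefore be placed in an outer collar of $X'$. In both cases $X\preceq X'$.

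If $X\subset M$ has level $i$, innermost circle arguments isotope $D$ in $X$ off $S_0$, then off the pieces of $S_1$, and so on. Thus $X'$ has an embedding of level $i$. We repeat until $\Sigma$ is incompressible. All steps are effective by (A3).
\end{proof}

\section{Shortening the boundary of an essential surface}\label{sec:short}

In this section the data are a reduced marked manifold $X$ with $\Sigma\neq\emptyset$, a triangulation of $X$ with $t$ tetrahedra and no normal spheres, a normal curve representing $\mu$, and an integer $r$. The \emph{length} $\ell$ of a curve in $\partial X$ is its number of intersections with the $1$-skeleton. A closed curve is \emph{shortest} if it has least length in its free homotopy class in $\partial X$.

\begin{thm}[Length estimate]\label{thm:length}
One can compute a number $C$ with the following property. Let $P\subset X$ be a two-sided, incompressible, $\partial$-incompressible surface with no closed or disc components and with $|\partial P\cap\mu|\leq r$. Then some homeomorphism $h$ of the marked manifold $X$ satisfies
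\[
\ell(h(\partial P))\leq C\bigl(|\partial P|-\chi(P)\bigr).
\]
\end{thm}

Average length estimates of this kind go back to Jaco, Rubinstein and Sedgwick \cite{JS,JRS}, and a version for planar surfaces is the core of \cite{MSTW}. We need arbitrary genus and control of $\mu$, so we give a direct proof. It shows that most of the surface consists of narrow strips, which assemble into an $I$-bundle. That picture comes from Morgan and Shalen \cite{MS}. The growth argument in the next lemma is an idea of Plante \cite{Pl}; compare the torus summands in \cite{La}.

\subsection{Bounding the depth}
Two normal discs of a surface are \emph{adjacent} if they share a side, and this defines a distance between normal discs. The \emph{depth} of a normal disc is its distance from the set of discs with a side in $\partial X$.

\begin{lem}\label{lem:depth}
There is a two-sided normal surface $F$, with no closed or disc components, such that $-\chi(F)\leq-2\chi(P)$ and all normal discs have bounded depth. Its boundary consists of shortest curves and is isotopic to two parallel copies of $\partial P$.
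\end{lem}

\begin{proof}
Disjoint essential simple closed curves can be isotoped to be simultaneously shortest \cite{FHS,CL}. Normalizing $P$ does not lengthen its boundary, so we may assume that $P$ is normal with shortest boundary curves. Consider normal surfaces with the same boundary, no closed components, and Euler characteristic at least $\chi(P)$. Let $P_1$ be one with the fewest normal discs, and let $x$ be its coordinate vector.

Every closed normal surface has $\chi\leq0$. So no nonempty closed normal surface has vector $q\leq x$. Otherwise the surface with vector $x-q$, with its closed components deleted, would be a better choice than $P_1$.

Call a disc type \emph{interior} if it has no side in $\partial X$. Let $A\geq1$ bound the coordinates of the fundamental solutions of the matching equations \cite{HLP}. Call a disc of $P_1$ \emph{rare} if its type occurs fewer than $A$ times. There are fewer than $7tA$ rare discs.

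Let $I$ be the set of interior types occurring at least $A$ times. It supports no nonzero nonnegative solution, for it would then support a fundamental solution $q\leq x$. Hence there is $\epsilon>0$ such that each nonnegative vector $y$ supported on $I$ violates the matching equations by a total of at least $\epsilon\|y\|_1$. Linear programming gives one $\epsilon$ that works for all possible $I$.

Number the discs of each type in order. Crossing a face changes a number $s$ to $\pm s$ plus an integer combination of $1,x_1,\dots,x_{7t}$, with coefficients of absolute value at most $2$. So the set $B_k$ of discs within distance $k$ of a given disc satisfies
\[
|B_k|\leq 14t(4k+1)^{7t+1}.
\]
Choose $\rho$ with $(1+\epsilon/5)^\rho>14t(4\rho+1)^{7t+1}$. For some $k<\rho$ we have $|B_{k+1}-B_k|\leq\epsilon|B_k|/5$. The vector counting the discs of $B_k$ then violates the matching equations by at most $4\epsilon|B_k|/5$, so it is not supported on $I$. Thus every disc is within distance $\rho$ of a rare disc or a disc of depth $0$.

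In a shortest chain of discs leading to $\partial X$, at most $\rho+1$ members have depth at most $\rho$. At most $2\rho+1$ members lie within distance $\rho$ of any one rare disc. So all depths in $P_1$ are at most $\rho+7tA(2\rho+1)$.

Let $F$ be the frontier of a regular neighborhood of $P_1$. Chains lift to $F$, so the depth bound persists. No component of $F$ is a disc, because its boundary curves are essential and $X$ is $\partial$-irreducible.
\end{proof}

\subsection{Cutting into tiles}
Fix a model polygon for each disc type, with an ordering of its sides. Parametrize the normal discs of $F$ by their models, linearly along the sides.

\begin{lem}\label{lem:tiles}
There are disjoint properly embedded arcs in $F$, called \emph{rungs}, which cut $F$ into discs, called \emph{tiles}, such that:
\begin{enumerate}
\item each tile has at least two sides that are rungs;
\item the rungs and the normal arcs together divide each tile, and each normal disc, into boundedly many cells;
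\item for some bounded $\rho'$, the tiles meeting a normal disc $D$ are determined, in model coordinates, by the types and gluings of the discs within distance $\rho'$ of $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Give each normal disc an \emph{exit}. At depth $0$ this is its first side in $\partial X$. At positive depth it is its first side leading to a disc of smaller depth. Following exits from any disc leads to an exit $e\subset\partial F$. The discs leading to $e$, glued along exits, form a polygon $\Delta_e$ of bounded size.

Join the midpoint of every other side of $\Delta_e$ to $e$ by an arc following the exits. Make these arcs disjoint, using a rule that depends only on the types and gluings in $\Delta_e$. When the polygons are reassembled into $F$, the arcs join up to give disjoint properly embedded arcs, which we call \emph{cuts}. There is one cut for each normal arc that is not an exit. Each region of $\Delta_e$ contains one corner of $\Delta_e$. So the cuts divide $F$ into discs of bounded size, one around each vertex of $F$.

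Suppose a cut $\delta$ splits off a disc from $F$, with boundary $\delta\cup\beta$ and $\beta\subset\partial F$. We claim that $\ell(\beta)$ is bounded. The arc $\delta$ passes through boundedly many tetrahedra. Up to sliding its endpoints in their boundary triangles, it is therefore homotopic to one of a computable finite list of paths.

Since $\partial X$ is $\pi_1$-injective, a path is homotopic into $\partial X$ exactly when its double is null-homotopic in the double of $X$. By (A5) we can decide this for each listed path, and find a homotopic boundary path when there is one. Again by $\pi_1$-injectivity, $\beta$ is homotopic in $\partial X$ to one of the paths found. As $\beta$ lies in a shortest curve, it is no longer than that path. This proves the claim.

Only boundedly many cuts end on $\beta$, so the disc split off by $\delta$ has bounded size. Define the rungs to be the cuts that split off no disc. In the graph dual to the cuts, this discards the hanging trees. No component of that graph is a tree, since $F$ has no disc component. So the tiles are discs of bounded size with at least two rung sides, which gives (1) and (2).

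Depths, exits and the polygons $\Delta_e$ can be read off from a neighborhood of bounded radius. So can the property of splitting off a disc, by the claim. This gives (3).
\end{proof}

We also need a fact about curves on surfaces.

\begin{lem}\label{lem:surface}
Let $B$ be a compact surface with a triangulation of bounded size, and $\lambda\subset B$ a properly embedded $1$-manifold. There is a homeomorphism $f$ of $B$, fixed on $\partial B$, such that each component of $f(\lambda)$ meets the $1$-skeleton boundedly many times.
\end{lem}

\begin{proof}
The components that neither bound nor split off a disc fall into boundedly many parallel classes. Take one from each class. Up to isotopy and homeomorphisms fixing $\partial B$, there are finitely many such systems, and the classification of surfaces lets us list them. So a homeomorphism and an isotopy put every component of $\lambda$ close to a listed curve or arc, or inside a small disc. The isotopy may move $\partial B$. We undo that motion in a collar, where no endpoint need travel more than twice around.
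\end{proof}

\subsection{Assembling the $I$-bundle}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
We may assume $P\neq\emptyset$. Take $F$ and its tiles as above. Remove innermost bigons between $\mu$ and $\partial F$ by moving $\mu$. This does not lengthen $\mu$, because the curves of $\partial F$ are shortest. Afterwards $|\mu\cap\partial F|\leq2r$.

A \emph{gap} is the closed region of a tetrahedron between two consecutive parallel normal discs. Give the gaps product structures that match the model coordinates and agree across faces. At most $6t$ regions of the tetrahedra are not gaps. Call a gap \emph{singular} if it meets $\mu$, or is adjacent across a face to a region that is not a gap. There are boundedly many singular gaps.

Call a normal disc \emph{free} if it has a gap on each side, and neither gap is within $\rho'+1$ steps of a singular gap. All but boundedly many discs are free. Since $F$ is two-sided, sliding across the gaps on either side of a free disc identifies its $\rho'$-neighborhood with that of the next disc, preserving types and gluings.

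Call a tile \emph{plain} if it has exactly two rung sides and meets only free discs. By Lemma~\ref{lem:tiles}(3), sliding a plain tile in either direction gives another tile with two rung sides. Repeated sliding never returns to the same tile, since the return map would be a fixed-point-free homeomorphism of a disc. So the plain tiles form finite \emph{columns}, each tile being obtained by sliding the previous one. Just beyond each end of a column lies a tile meeting a disc that is not free. Hence there are boundedly many columns.

For each column, take its tiles and the products between them, and extend a third of the way across the gaps at both ends. This gives a box of the form $(\text{tile})\times(\text{interval})$. Boxes have disjoint interiors, and are glued to each other or to themselves only along sets of the form $(\text{rung})\times(\text{interval})$. Fiber the tile factor of each box by arcs, with its two rungs as the end fibers.

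The union $\Omega$ of the boxes is then an $I$-bundle over a surface $B$. Its $\partial I$-bundle is $\Omega\cap\partial X$, and it misses $\mu$. The surface $B$ is made of one rectangle for each column, glued along boundedly many segments. By Lemma~\ref{lem:tiles}(2), the $1$-skeleton of $\partial X$ projects to boundedly many segments in each rectangle. So $B$ has a triangulation of bounded size whose $1$-skeleton contains these segments.

The surface $F\cap\Omega$ is the union of the plain tiles, and is the preimage of a properly embedded $1$-manifold $\lambda\subset B$. Writing $d$ for the number of rung sides of a tile, we have
\[
\sum_{\text{tiles}}(d-2)=-2\chi(F).
\]
So the tiles with $d\geq3$ have at most $-6\chi(F)$ rung sides in all. There are boundedly many other tiles that are not plain. Each endpoint of $\lambda$ corresponds to a rung side of a tile that is not plain. Each closed curve of $\lambda$ corresponds to a component of $F$. Thus the number of components of $\lambda$, and the length of $\partial F-\Omega$, are at most bounded multiples of $|\partial F|-\chi(F)$.

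Take $f$ from Lemma~\ref{lem:surface}. As $\Omega$ is orientable, it is the orientation $I$-bundle of $B$. So $f$ lifts to a homeomorphism of $\Omega$ that is the identity over $\partial B$. Extend it by the identity to a homeomorphism $h$ of $X$. Then $h$ fixes $\mu$, and $\ell(h(\partial F))$ is at most a bounded multiple of
\[
|\partial F|-\chi(F)\leq2\bigl(|\partial P|-\chi(P)\bigr).
\]
Composing $h$ with an isotopy taking $\partial P$ into $\partial F$ finishes the proof.
\end{proof}

\section{Isotoping the checkerboard system}\label{sec:position}

To raise the level of an embedding, we must move $S_i$ while $R_i$ stays fixed. The point of this section is that such an isotopy already makes $S_i\cap X$ essential in all of $X$.

\begin{thm}\label{thm:position}
Let $X\subset M$ be reduced and have level $i\leq2$, with $\Sigma\neq\emptyset$. After an isotopy of $S=S_i$ fixing $\partial M\cup R_i$, the surface $S$ is transverse to $\Sigma$, and $P=S\cap X$ and $Q=S\cap Y$ satisfy the following.
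\begin{enumerate}
\item Each circle of $S\cap\Sigma$ is essential in $\Sigma$, and no component of $P$ is a disc.
\item $P$ is incompressible and $\partial$-incompressible in $X$.
\item If no component of $Q$ is a disc, then no annulus of $\Sigma$ cut along $S$ is parallel, in $M$ cut along $R_{i+1}$, into a piece of $S$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\chi_-(P)$ be the sum of $\max(0,-\chi)$ over the components of $P$. Among transverse positions, minimize $(\chi_-(P),|S\cap\Sigma|)$ lexicographically.

Suppose a disc misses $R_i$ and meets $S$ exactly in its boundary. Its boundary bounds a disc $\delta$ in a piece of $S$, and exchanging the two discs is an allowed isotopy. Apply this to an innermost disc of $\Sigma$ and push off, or to a compressing disc for $P$ that misses $R_i$. In either case circles are removed and $\chi_-(P)$ does not increase. So neither kind of disc exists. Since $X$ is $\partial$-irreducible, (1) follows.

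Next suppose a disc missing $R_i$ is a $\partial$-compressing disc for $P$ along $\Sigma$. Pushing $S$ across it cuts $P$ along an essential arc. This lowers $\chi_-(P)$ unless the component is an annulus, in which case it lowers $|S\cap\Sigma|$. So no such disc exists either.

In the situation of (3), pushing $S$ across a region of parallelism removes at least two circles. It does not increase $\chi_-(P)$, since it only deletes annuli and joins components by an annulus. This proves (3).

It remains to treat discs that meet $R_i$ or $T$. We use the following standard fact.
\begin{itemize}
\item[($*$)] In an irreducible manifold, a two-sided incompressible surface that $\partial$-compresses along a torus has a boundary-parallel annulus component with its boundary on that torus.
\end{itemize}
Such a component of $P$ with boundary on $T$ would be a component of $S$, and there is none. So we need only exclude compressing discs, and $\partial$-compressing discs along $\Sigma$. Call these \emph{bad} discs. The case $i=0$ is complete. Assume $i\geq1$ and $K$ is nontrivial, and put $X_j=X\cap M_j$ and $P_j=P\cap M_j$. Each $X_j$ is irreducible.

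\emph{Step 1: $P_j$ has no bad disc in $X_j$.} For $i=1$ this was shown above. For $i=2$, take a bad disc $E$ minimizing $(|\partial E\cap S_1|,|E\cap S_1|)$. The faces are discs, so $E\cap S_1$ consists of arcs. It is nonempty by the preceding paragraphs. The arcs end on $P_j$, since $S_1$ misses $\Sigma$.

Choose an outermost arc $\alpha$ cutting off a disc $E_0\subset E$ that misses $\Sigma$, and write $\partial E_0=\alpha\cup\beta$. Then $E_0$ lies in one ball of (C2), with $\alpha$ in a face of $S_1$ and $\beta$ in a face of $S_2$. By (C2), their endpoints lie on a single edge. So $\alpha$ and $\beta$ cut off discs $\delta_1$ and $\delta_2$ from their faces, along the same segment of that edge.

If $\delta_2$ misses $\Sigma$, it lies in $P_j$, and sliding $\partial E$ across it lowers $|\partial E\cap S_1|$. Otherwise, replace $\delta_2$ with $E_0\cup\delta_1$, pushed slightly into the ball. This is an allowed isotopy of $S_2$. The new disc lies in $X$, so circles are removed without increasing $\chi_-(P)$. Both cases contradict minimality.

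By ($*$) and (C1), $P_j$ has no $\partial$-compressing disc along the torus $\partial M_j$ either.

\emph{Step 2: $P$ has no bad disc in $X$.} Take a bad disc $E$ minimizing $(|\partial E\cap S_0|,|E\cap S_0|)$. Since $P$ cuts $S_0$ into discs, $E\cap S_0$ consists of arcs, and it is nonempty by Step 1. An outermost disc missing $\Sigma$ has boundary $\alpha\cup\beta$, with $\alpha\subset S_0$ and $\beta\subset P_j$ for some $j$.

By the end of Step 1, $\beta$ cuts off a disc from $P_j$, with an arc $\beta'\subset\partial P_j$ as its other side. The loop $\alpha\cup\beta'$ is null-homotopic in $M_j$, and hence in $\partial M_j$. Now $\alpha$ lies in a meridional annulus, and $\beta'$ is transverse to the meridians. So $\beta'$ cannot leave that annulus. Sliding $\partial E$ across the disc lowers $|\partial E\cap S_0|$, a contradiction.
\end{proof}

\section{Existence of a short enlargement}\label{sec:enlarge}

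Let $X$ be a marked manifold and $Q$ a compact orientable surface without closed components. Identify $\partial Q$ with a system of disjoint curves in $\Sigma$, and glue $Q\times I$ to $X$ along their annular neighborhoods so that the result is orientable. We call the resulting marked manifold $X'$ an \emph{enlargement} of $X$. Since it contains $X$, we have $X\preceq X'$.

\begin{thm}\label{thm:enlarge}
From a reduced marked manifold $X$ and a checkerboard system for $K$, one can compute a finite set $\mathcal C(X)$ of reduced marked manifolds such that:
\begin{enumerate}
\item $X\preceq X'$ for every $X'\in\mathcal C(X)$;
\item if $X$ has an embedding in $M$ of level $i\leq2$, then some $X'\in\mathcal C(X)$ either has an embedding of level $i+1$, or has an embedding of level $i$ and satisfies $\sigma(X')<\sigma(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\Sigma=\emptyset$, any embedding in $M$ is onto, and we take $\mathcal C(X)=\{X\}$. Otherwise retriangulate $X$ by (A4), carrying the marking along.

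Suppose $X\subset M$ has level $i$. We will find an enlargement with the property in (2), in which the attached surface has bounded topological type and the attaching curves have bounded length. The bounds will not depend on the embedding. This suffices. We list all enlargements within these bounds, use (A1) to discard those whose fillings do not embed in $S^3$, and apply Lemma~\ref{lem:reduce} to the rest.

Position $S=S_i$ as in Theorem~\ref{thm:position}, moving the later surfaces by the same ambient isotopy. Any union of components of $P$ satisfies the hypotheses of Theorem~\ref{thm:length}, with $r=|\partial S\cap\mu|$. Let $n$ be the number of disc components of $Q$.

\emph{Case 1: $n\geq1$.} Let $P_0$ be the union of the components of $P$ that meet these discs. It has at most $n$ components. Since $\chi(Q)\leq n$ and $P$ has no discs,
\[
-\chi(P_0)\leq-\chi(P)\leq n-\chi(S),\qquad |\partial P_0|\leq2n-\chi(P_0).
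\]
By Theorem~\ref{thm:length}, there is a homeomorphism $h$ for which $\ell(h(\partial P_0))$ is at most a bounded multiple of $n$. So one of the $n$ discs, say $D$, has $\ell(h(\partial D))$ bounded.

The manifold $X\cup N(D)\subset M$ has level $i$. It has smaller $\sigma$ than $X$, because $\partial D$ is essential in $\Sigma$. Finally, $h$ extends to a homeomorphism from it to the enlargement of $X$ by a disc along $h(\partial D)$.

\emph{Case 2: $n=0$.} Now every component of $P$ and of $Q$ has Euler characteristic between $\chi(S)$ and $0$, so each has bounded topological type. There may be many annuli. We claim that the components of $Q$ fall into boundedly many parallel families in $Y$.

Cut $\Sigma$ along $S$. By Theorem~\ref{thm:position}(1), there are boundedly many components other than annuli, and they have boundedly many boundary circles. The annuli lie in $M$ cut along $R_{i+1}$, with boundary in the pieces of $S$. They are incompressible, because $P$ and $Q$ contain no discs. By Theorem~\ref{thm:position}(3), they do not $\partial$-compress along $S$.

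The annuli can therefore be normalized in a fixed triangulation of the cut-open manifold, keeping their boundaries in $S$. By the Kneser--Haken count \cite{Ma}, they fall into boundedly many parallel classes. Only boundedly many of the product regions between consecutive annuli contain another part of $\Sigma$. Each remaining product region that lies in $Y$ is also a product region between annuli of $Q$. So all but boundedly many sides of components of $Q$ face such a region, which proves the claim.

No family closes up cyclically. If one did, a component of $Y$ would be an annulus bundle over the circle with connected boundary, and would contain a Klein bottle.

Let $Q_0$ consist of one component from each family. Let $X'$ be the union of $X$, a neighborhood of $Q$, and these product regions. Then $X'\subset M$ has level $i+1$, and $X'$ is homeomorphic to the enlargement of $X$ by $Q_0$.

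Apply Theorem~\ref{thm:length} to the union of the boundedly many components of $P$ that meet $\partial Q_0$. It gives $h$ with $\ell(h(\partial Q_0))$ bounded. As before, $X'$ is homeomorphic to an enlargement along $h(\partial Q_0)$.
\end{proof}

\section{An algorithm for embedding with prescribed knot type}\label{sec:alg}

\begin{thm}[Embedding with prescribed knot type]\label{thm:main}
There is an algorithm whose input is a triangulated, compact, connected, oriented $3$-manifold $V$, a knot $J$ in its interior, and a diagram of an alternating or trivial knot $K$. It decides whether some embedding $V\to S^3$ takes $J$ to $K$.
\end{thm}

\begin{proof}
Search through Reidemeister moves for a reduced alternating or crossingless diagram of $K$, and build a checkerboard system. Let $X$ be the exterior of $J$ in $V$, marked by the meridian. We must decide whether $X$ realizes $K$. If (A1) shows that $V$ does not embed in $S^3$, the answer is no.

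Otherwise, put $\mathcal L_0=\{X^\circ\}$. For $i=0,1,2$, let $s_i$ be an upper bound for $\sigma$ on $\mathcal L_i$. Let $\mathcal L_{i+1}$ consist of everything obtained from members of $\mathcal L_i$ by at most $s_i+1$ applications of $\mathcal C$. These are computable finite sets.

Every $X'\in\mathcal L_3$ is reduced, so we can find one embedding $\widehat{X'}\to S^3$. Use (A2) to compare the image of the core with $K$. Answer yes exactly when one of these knots is $K$.

Since $X\preceq X'$ for every $X'\in\mathcal L_3$, a positive answer is correct. Conversely, suppose $X$ realizes $K$. By Lemma~\ref{lem:reduce}, $X^\circ$ has an embedding of level $0$. If a member of $\mathcal L_i$ has an embedding of level $i$, apply Theorem~\ref{thm:enlarge} repeatedly. The value of $\sigma$ can drop at most $s_i$ times, so some member of $\mathcal L_{i+1}$ has an embedding of level $i+1$.

Hence some $X'\in\mathcal L_3$ has an embedding of level $3$. By Lemma~\ref{lem:rigid}, whichever embedding of $\widehat{X'}$ the algorithm finds takes the core to $K$.
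\end{proof}

\subsection{Embedding tangles}
A \emph{tangle} is a pair $(W,\tau)$, where $W$ is a compact connected $3$-manifold and $\tau$ is a nonempty properly embedded $1$-manifold. It \emph{embeds} in $K$ if there is an embedding $f\colon W\to S^3$ such that $K$ is transverse to $f(\partial W)$ and $f^{-1}(K)=\tau$. Classical tangles have $W$ a ball, and Krebes's genus one tangles have $W$ a solid torus.

\begin{thm}\label{thm:tangle}
There is an algorithm that decides whether a given tangle embeds in a given alternating or trivial knot. In particular, persistence of tangles is decidable.
\end{thm}

\begin{proof}
List the pairings of the endpoints of $\tau$ that close it up into a single circle. For each, attach to $W$ one orientable $1$-handle for every pair. Let $V$ be the result, and let $J$ be the union of $\tau$ and the cores of the handles. Up to homeomorphism, $(V,J)$ depends only on the pairing.

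If the tangle embeds in $K$, then $f(W)\cup N(K)$ is one of these manifolds, with $J$ corresponding to $K$. Conversely, an embedding of one of them that takes $J$ to $K$ restricts to an embedding of the tangle. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Computing clasp and ribbon numbers}
Consider a disc immersed in general position, with embedded boundary, whose only singularities are disjoint double arcs. Each double arc has two preimage arcs. It is a \emph{clasp} if each preimage has exactly one endpoint on the boundary of the disc. It is a \emph{ribbon singularity} if one preimage has both endpoints on the boundary and the other has none. A \emph{clasp disc} has only clasps, and a \emph{ribbon disc} has only ribbon singularities. Every knot bounds a clasp disc \cite{Sh}.

\begin{thm}\label{thm:discs}
Given an alternating knot $K$ and an integer $k$, one can decide whether $K$ bounds a clasp disc with $k$ double arcs, and whether it bounds a ribbon disc with $k$ double arcs. Hence the clasp number is computable for all alternating knots, and the ribbon number is computable for all alternating ribbon knots.
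\end{thm}

\begin{proof}
The preimages of the double arcs are $2k$ disjoint arcs in a disc, and there are finitely many such configurations up to homeomorphism. A regular neighborhood of the singular disc consists of $k$ balls, each containing a standard model of the singularity or its mirror image, and a product neighborhood of the rest of the disc. The product is attached to the balls along the curves where the sheets leave them. Up to homeomorphism, this can be done in finitely many ways.

So we can list finitely many pairs $(V,J)$, in each of which $J$ bounds a disc of the required kind, that include all such regular neighborhoods. The knot $K$ bounds a disc of that kind exactly when some listed $V$ embeds in $S^3$ with $J$ going to $K$. Theorem~\ref{thm:main} decides this. Trying $k=0,1,2,\dots$ finds the minimum whenever a disc exists.
\end{proof}

\end{document}
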